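\documentclass[12pt]{article}
\usepackage{mathrsfs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\meas}{\mathfrak{m}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\Hloc}{H^{1,2}_{\mathrm{loc}}}
\newcommand{\Db}{D_{\mathrm{b}}(\mathrm{div})}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the integral type Gauss-Green formula on RCD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
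\maketitle

\begin{abstract}
We prove Huang's integral type Gauss--Green formula by one integration by parts and Fubini's theorem. The formula was established on non-collapsed RCD spaces, but the argument needs no assumption on curvature or dimension. It also identifies the levels at which the formula can be differentiated. As an application, the strong locality of the Laplacian, on which the original proof rests, is obtained on every RCD$(K,N)$ space, collapsed or not.
\end{abstract}

\tableofcontents

\section{Introduction}

Lower Ricci curvature bounds were extended to metric measure spaces by Lott-Villani \cite{LV09} and Sturm \cite{St06}. Requiring also that the Sobolev space be a Hilbert space leads to RCD$(K,N)$ spaces \cite{AGS14,G15}. Following De Philippis-Gigli \cite{DG18}, such a space is called non-collapsed when its measure is $\mathscr{H}^N$.

On non-collapsed spaces, Huang \cite[Theorems 1.4 and 3.10]{H26} recently proved a Gauss--Green formula for the sublevel sets of a Lipschitz function, integrated over the levels. He applied it to Colding's monotonicity formulas and to the mean curvature of level sets. The purpose of this paper is to give a direct proof of that formula. The statement below contains his, since RCD spaces are infinitesimally Hilbertian by definition.

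\begin{thm}[Integral type Gauss-Green formula]\label{main}
Let $(X,\mathsf{d},\meas)$ be an infinitesimally Hilbertian metric measure space. Suppose that $f$ is Lipschitz, $h\in H^{1,2}$, $g\in\mathrm{Test}(X)$ has compact support and $\tau\in C(\mathbb{R})$. Write $\Omega_t:=\{f\leqslant t\}$. Then
\begin{equation}\label{GG}
\int_{\Omega_t}\tau\circ f\,\langle\nabla f,h\nabla g\rangle\dm=\int_{-\infty}^t\tau(s)\int_{\Omega_s}\dv(h\nabla g)\dm\ds,\quad\forall t\in\mathbb{R}.
\end{equation}
At every $t\in\mathbb{R}$, the left hand side $F(t)$ has the one-sided derivatives
\begin{equation}\label{GGdiff}
F'_+(t)=\tau(t)\int_{\Omega_t}\dv(h\nabla g)\dm,\qquad F'_-(t)=\tau(t)\int_{\{f<t\}}\dv(h\nabla g)\dm.
\end{equation}
\end{thm}

\begin{remark}
By (\ref{GGdiff}), the two-sided derivative $F'(t)$ exists if and only if
\[
\tau(t)\int_{\{f=t\}}\dv(h\nabla g)\dm=0.
\]
This holds whenever $\meas(\{f=t\})=0$, hence for all but countably many $t$. In \cite[Theorem 1.4]{H26} the differentiated formula is stated for all $t$. At the exceptional levels it has to be read with the right derivative, because the two-sided version fails already in $\mathbb{R}^n$ (see Remark \ref{example}).
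\end{remark}

The proof in \cite{H26} starts from the theory of sets of finite perimeter of Bru\`e-Pasqualetto-Semola \cite{BPS23a,BPS23b}. It identifies the unit normal of $\Omega_t$ by a blow-up when $f\in D(\Delta)$ has almost everywhere non-zero gradient. A general $f$ is then approximated by means of the heat flow and of perturbed sums of eigenfunctions. This step uses heat kernel and eigenfunction estimates, a partition of unity and the strong locality of the Laplacian. We know of no other proof of the theorem in the literature.

Our proof uses none of these tools, and it does not approximate $f$. We observe that (\ref{GG}) is the definition of the divergence, tested with the single function
\[
\psi=\int_{-\infty}^t\tau(s)\,\chi_{\Omega_s}\ds.
\]
Although the functions $\chi_{\Omega_s}$ jump, $\psi$ is a locally Lipschitz function of $f$, and the chain rule gives its gradient.

The device is classical, and what we add is its use for this theorem. Closest to our argument is the slicing of normal currents, see Federer \cite[Sections 4.2 and 4.3]{F69} and Ambrosio-Kirchheim \cite[Section 5]{AK00}. Formula (\ref{GG}) corresponds to the integrated slicing identity for the $1$-current defined by $h\nabla g$, and the idea of composing $f$ with a primitive of the weight is already present there. Testing an equation with truncations of its solution is a basic step in Talenti's comparison theorem \cite{T76}, carried out on RCD spaces by Mondino-Vedovato \cite[Section 3]{MV21}. Truncated distance functions play a similar role for divergence-measure fields in Chen-Comi-Torres \cite{CCT19}. For level sets of harmonic functions on RCD$(0,N)$ spaces, Gigli-Violo \cite{GV23} combine integration by parts with the co-area formula. We do not use any result from these works, and Theorem \ref{main} needs neither perimeters nor the co-area formula.

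Since the proof is independent of the strong locality of the Laplacian, the order of deduction in \cite{H26} can be reversed. Applying the formula to $f=|\nabla g|^2$ at the level $0$ gives the first assertion of the next theorem.

\begin{thm}[Strong locality of Laplacian]\label{locality}
Let $(X,\mathsf{d},\meas)$ be an $\mathrm{RCD}(K,N)$ space with $N<\infty$, and let $g\in D(\Delta)$ be locally Lipschitz. Then $\Delta g=0$ $\meas$-a.e. on $\{|\nabla g|=0\}$. Moreover, $\Hess g=0$ $\meas$-a.e. on the same set.
\end{thm}

For non-collapsed spaces this is \cite[Theorem 1.2]{H26}. There the assertion on $\Delta g$ is derived from Han's identity $\Delta g=\operatorname{tr}\Hess g$ \cite{H18}, which can fail on general RCD$(K,N)$ spaces and is not used here. For the assertion on $\Hess g$ we keep Huang's argument.

\subsection{Organization of the paper}
Section \ref{sec2} fixes the notation and recalls the first order calculus rules. Section \ref{sec3} contains the proof of Theorem \ref{main}, followed by an example and by the version with boundary integrals. Section \ref{sec4} proves Theorem \ref{locality}.

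\section{Preliminaries}\label{sec2}
The following notation is used throughout.
\begin{itemize}
\item $(X,\mathsf{d},\meas)$ is a complete separable metric space with a non-negative Borel measure that is finite on bounded sets. It is assumed to be infinitesimally Hilbertian, that is, $H^{1,2}=H^{1,2}(X,\mathsf{d},\meas)$ is a Hilbert space.
\item $L^2(TX)$ is the tangent module, $\langle\cdot,\cdot\rangle$ is its pointwise scalar product, and $\nabla:H^{1,2}\to L^2(TX)$ is the gradient.
\item $u\in\Hloc$ means that $\eta u\in H^{1,2}$ for every Lipschitz $\eta$ with bounded support. In this case $\nabla u:=\nabla(\eta u)$ on $\{\eta=1\}$.
\item $u\in L^\infty_{\mathrm{loc}}$ means that $u$ is essentially bounded on every ball. Lipschitz functions belong to $\Hloc\cap L^\infty_{\mathrm{loc}}$ and have bounded gradient.
\end{itemize}

\subsection{Calculus rules}
Theorem \ref{main} relies only on the three basic rules below. See \cite[Sections 2.2 and 2.3]{G18} or \cite[Chapters 2 and 4]{GP20}.

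\begin{prop}\label{rules}
Let $u,v\in\Hloc$.
\begin{enumerate}
\item[$(1)$] $($Locality$)$ $\nabla u=\nabla v$ $\meas$-a.e. on $\{u=v\}$.
\item[$(2)$] $($Chain rule$)$ If $\Phi:\mathbb{R}\to\mathbb{R}$ is Lipschitz, then $\Phi\circ u\in\Hloc$. If $\Phi$ is also $C^1$, then $\nabla(\Phi\circ u)=\Phi'\circ u\,\nabla u$.
\item[$(3)$] $($Leibniz rule$)$ If $u,v$ are bounded, then $uv\in\Hloc$ and $\nabla(uv)=u\nabla v+v\nabla u$.
\end{enumerate}
\end{prop}

\subsection{Laplacian and divergence}
On RCD$(K,N)$ spaces with $N<\infty$, where closed balls are compact, the next definitions agree with those of \cite{H26}.

\begin{defn}[Laplacian]
A function $g\in\Hloc$ lies in $D(\Delta)$ if there is $\Delta g\in L^2$ with $\int_X\langle\nabla\psi,\nabla g\rangle\dm=-\int_X\psi\,\Delta g\dm$ for all $\psi\in H^{1,2}$ with bounded support. The class $\mathrm{Test}(X)$ consists of the bounded Lipschitz functions $g\in D(\Delta)$ with $\Delta g\in H^{1,2}\cap L^\infty$.
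\end{defn}

\begin{defn}[Divergence]
A vector field $V\in L^2(TX)$ lies in $D(\mathrm{div})$ if there is $\dv V\in L^2$ with
\begin{equation}\label{ibp}
-\int_X\langle\nabla\psi,V\rangle\dm=\int_X\psi\dv V\dm
\end{equation}
for all $\psi\in H^{1,2}$. We write $V\in\Db$ if, in addition, $V$ and $\dv V$ vanish $\meas$-a.e. outside some ball.
\end{defn}

For $V\in\Db$, (\ref{ibp}) holds for all $\psi\in\Hloc$. Indeed, neither side changes when $\psi$ is multiplied by a Lipschitz cut-off function equal to $1$ on that ball.

The following standard lemma gives a meaning to the right hand side of (\ref{GG}).

\begin{lem}\label{product}
Let $g\in D(\Delta)$ be Lipschitz and let $h\in H^{1,2}$ have bounded support. If $h\Delta g\in L^2$, then $h\nabla g\in\Db$ and $\dv(h\nabla g)=\langle\nabla h,\nabla g\rangle+h\Delta g$.
\end{lem}
\begin{proof}
Both $h\nabla g$ and the claimed divergence are square integrable and vanish outside the support of $h$. Given $\psi\in H^{1,2}$, let $\psi_k,h_k$ be the truncations of $\psi,h$ at the heights $\pm k$. Testing $\Delta g$ with $\psi_kh_k$ gives
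\[
-\int_X\langle\nabla\psi_k,h_k\nabla g\rangle\dm=\int_X\psi_k\big(\langle\nabla h_k,\nabla g\rangle+h_k\Delta g\big)\dm.
\]
By locality, $\nabla\psi_k=\chi_{\{|\psi|\leqslant k\}}\nabla\psi$, and likewise for $h_k$. So (\ref{ibp}) follows by dominated convergence as $k\to\infty$.
\end{proof}

\section{Integral type Gauss-Green formula}\label{sec3}
The particular form of the vector field $h\nabla g$ plays no role in the argument. We therefore prove Theorem \ref{main} in the following version, which is also the one needed in Section \ref{sec4}.

\begin{thm}\label{general}
Let $f\in\Hloc\cap L^\infty_{\mathrm{loc}}$, $V\in\Db$ and $\tau\in C(\mathbb{R})$, and write $\Omega_t:=\{f\leqslant t\}$. Then for every $t\in\mathbb{R}$,
\begin{equation}\label{GGV}
F(t):=\int_{\Omega_t}\tau\circ f\,\langle\nabla f,V\rangle\dm=\int_{-\infty}^t\tau(s)\int_{\Omega_s}\dv V\dm\ds,
\end{equation}
and
\begin{equation}\label{GGVdiff}
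F'_+(t)=\tau(t)\int_{\Omega_t}\dv V\dm,\qquad F'_-(t)=\tau(t)\int_{\{f<t\}}\dv V\dm.
\end{equation}
\end{thm}

\begin{proof}
Fix $t$. Choose $a<t$ such that $f\geqslant a$ $\meas$-a.e. on a ball outside which $V$ and $\dv V$ vanish. Both sides of (\ref{GGV}) involve only the values of $\tau$ on $[a,t]$, so we may assume that $\tau$ has compact support. Then $\Phi(r):=\int_r^t\tau(s)\ds$ is $C^1$ and Lipschitz. Since $x\in\Omega_s$ means $s\geqslant f(x)$, we have
\[
\psi:=\int_{-\infty}^t\tau(s)\,\chi_{\Omega_s}\ds=\Phi(\min\{f,t\})\in\Hloc.
\]
This function equals $\Phi\circ f$ on $\Omega_t$ and $0$ on $X\setminus\Omega_t$. By locality and the chain rule,
\[
\nabla\psi=-\chi_{\Omega_t}\,\tau\circ f\,\nabla f.
\]
Hence (\ref{ibp}) gives
\[
F(t)=-\int_X\langle\nabla\psi,V\rangle\dm=\int_X\psi\dv V\dm=\int_{-\infty}^t\tau(s)\int_{\Omega_s}\dv V\dm\ds.
\]
The last step is Fubini's theorem, which applies because $\tau\in L^1(\mathbb{R})$ and $\dv V\in L^1(\meas)$. This proves (\ref{GGV}).

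The functions $\chi_{\Omega_s}$ converge pointwise to $\chi_{\Omega_t}$ as $s\downarrow t$, and to $\chi_{\{f<t\}}$ as $s\uparrow t$. By dominated convergence, the two quantities in (\ref{GGVdiff}) are the one-sided limits at $t$ of the integrand $s\mapsto\tau(s)\int_{\Omega_s}\dv V\dm$. They are therefore the one-sided derivatives of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The field $h\nabla g$ does not change if $h$ is multiplied by a Lipschitz cut-off function equal to $1$ on the support of $g$. As $\Delta g\in L^\infty$, Lemma \ref{product} shows that $h\nabla g\in\Db$. Apply Theorem \ref{general} with $V=h\nabla g$.
\end{proof}

\begin{remark}\label{example}
The two derivatives in (\ref{GGdiff}) can differ. On $\mathbb{R}^n$, $n\geqslant2$, take $\tau\equiv1$, $f=\max\{x_1,0\}$ and $g=x_1\zeta$, where $\zeta\in C_c^\infty(\mathbb{R}^n)$ is non-negative and $\zeta(0)>0$. Let $h\in C_c^\infty(\mathbb{R}^n)$ equal $1$ on the support of $g$. Then $F(t)=0$ for $t\leqslant0$, while for $t>0$,
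\[
F(t)=\int_{\{0<x_1\leqslant t\}}\partial_1g\,\mathrm{d}x=t\int_{\mathbb{R}^{n-1}}\zeta(t,y)\,\mathrm{d}y.
\]
Thus $F'_-(0)=0<F'_+(0)$.
\end{remark}

The co-area formula is needed only to rewrite the result with boundary integrals, as in \cite[Remark 1.5]{H26}. For a Lipschitz function $f$ on an RCD$(K,N)$ space with $N<\infty$, it states that $\Omega_s$ has locally finite perimeter for a.e. $s$, and that
\begin{equation}\label{coarea}
\int_{\Omega_t}u\,|\nabla f|\dm=\int_{-\infty}^t\int_Xu\,\mathrm{dPer}(\Omega_s,\cdot)\ds
\end{equation}
for every Borel function $u\geqslant0$ and every $t$. See \cite[Proposition 4.2]{M03} and \cite[Remark 3.5]{GH16}.

\begin{cor}[Gauss-Green formula for level sets]
Let $f$ be a Lipschitz function on an $\mathrm{RCD}(K,N)$ space with $N<\infty$, and let $V\in\Db$. Let $\theta$ be a Borel representative of $\langle\nabla f,V\rangle/|\nabla f|$, taken to be $0$ on $\{|\nabla f|=0\}$. Then
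\[
\int_X\theta\,\mathrm{dPer}(\Omega_t,\cdot)=\int_{\Omega_t}\dv V\dm\quad\text{for a.e. }t\in\mathbb{R}.
\]
\end{cor}
\begin{proof}
The function $\theta|\nabla f|=\langle\nabla f,V\rangle$ is integrable. Apply (\ref{coarea}) to the positive and negative parts of $\theta$, and (\ref{GGV}) with $\tau\equiv1$. The two sides of the claim then have the same integral over every half-line $(-\infty,t]$, so they agree almost everywhere.
\end{proof}

\section{Strong locality of Laplacian}\label{sec4}
This section is devoted to Theorem \ref{locality}, so $(X,\mathsf{d},\meas)$ is now an RCD$(K,N)$ space with $N<\infty$. We use three standard facts, all of which are also used in \cite{H26}.
\begin{itemize}
\item For every ball there is a compactly supported function in $\mathrm{Test}(X)$ equal to $1$ on it \cite[Lemma 3.1]{MN19}. On that ball, the Hessian of $g\in D(\Delta)$ is the Hessian of the product of $g$ with this function.
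\item The gradients of test functions generate $L^2(TX)$ as a module \cite[Section 3.2]{G18}.
\item If $g_1,g_2\in D(\Delta)\cap H^{1,2}$ are Lipschitz, then $|\Hess g_i|\in L^2$, $\langle\nabla g_1,\nabla g_2\rangle\in H^{1,2}$ and
\begin{equation}\label{hess}
\nabla\langle\nabla g_1,\nabla g_2\rangle=\Hess g_1(\nabla g_2,\cdot)+\Hess g_2(\nabla g_1,\cdot).
\end{equation}
See \cite[Section 3.3]{G18}, in particular Proposition 3.3.22, or \cite[Section 6.2]{GP20}.
\end{itemize}
In the second fact, the test functions may be taken in $H^{1,2}$.

\begin{proof}[Proof of Theorem \ref{locality}]
It is enough to argue on each open ball. After multiplying by a cut-off function as above, we may thus assume that $g$ is Lipschitz with compact support. Set $f:=|\nabla g|^2$, so that $\Omega_0=\{|\nabla g|=0\}$. By (\ref{hess}), $f\in H^{1,2}\cap L^\infty$ and $|\nabla f|\leqslant2\,|\Hess g|\,|\nabla g|$.

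Let $h$ be Lipschitz with compact support. By Lemma \ref{product}, $V:=h\nabla g\in\Db$, and
\[
|\langle\nabla f,V\rangle|\leqslant2\,|h|\,|\Hess g|\,f.
\]
Consider the function $F$ of Theorem \ref{general} with $\tau\equiv1$. The last bound gives $F(0)=0$ and
\[
\frac{|F(t)|}{t}\leqslant2\int_{\{0<f\leqslant t\}}|h|\,|\Hess g|\dm\longrightarrow0\quad\text{as }t\downarrow0,
\]
because the integrand is in $L^1$ and the sets $\{0<f\leqslant t\}$ decrease to the empty set. Since $\nabla g=0$ on $\Omega_0$, (\ref{GGVdiff}) yields
\[
0=F'_+(0)=\int_{\Omega_0}\dv(h\nabla g)\dm=\int_{\Omega_0}h\,\Delta g\dm.
\]
Such functions $h$ are dense in $L^2$, so $\Delta g=0$ $\meas$-a.e. on $\Omega_0$.

For the Hessian we argue as in \cite{H26}. If $u\in\mathrm{Test}(X)\cap H^{1,2}$, then $\langle\nabla g,\nabla u\rangle$ vanishes $\meas$-a.e. on $\Omega_0$, and by locality so does its gradient. Hence (\ref{hess}) reduces to $\Hess g(\nabla u,\cdot)=0$ $\meas$-a.e. on $\Omega_0$. The fields $\nabla u$ generate $L^2(TX)$, so $\Hess g=0$ $\meas$-a.e. on $\Omega_0$.
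\end{proof}

\begin{remark}
The first part of the proof amounts to testing $\Delta g$ with $h\,(1-|\nabla g|^2/t)^+$ and letting $t\downarrow0$. In Euclidean space, truncating the norm of the gradient is a known way to show that the right hand side of an elliptic equation vanishes on the critical set; see Lou \cite{L08} for the $p$-Laplace equation. The assertion on the Hessian is also a case of the locality of the covariant derivative \cite[Proposition 3.4.9]{G18}.
\end{remark}

\end{document}
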